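\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{ann}
\DeclareMathOperator{\HH}{H}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$F$-stable submodules and a colon formula]
{$F$-stable submodules and test ideals of Gorenstein rings via a colon formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Katzman's description of the $F$-stable submodules of the top
local cohomology module of a Gorenstein ring, and of its parameter test ideal.
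The proof rests on one colon formula for parameter ideals.
We also show that the original statement needs a hypothesis such as excellence when the ring is not complete.
\end{abstract}

\maketitle

\section{Introduction}

\emph{We fix a regular local ring $(R,\m)$ of prime characteristic $p$ and a proper ideal $J$
such that $A=R/J$ is Gorenstein. We put $d=\dim A$, $\delta=\dim R-d$ and $H=\HH^d_{\m A}(A)$.}
The set of elements of $A$ outside all minimal primes is written $A^\circ$, and the unit ideal
has infinite height.

The Frobenius map $f$ of $A$ induces an additive map $T:H\to H$ with $T(ah)=a^pTh$, which makes
$H$ a module over the skew polynomial ring $A[T;f]$. We call its $A[T;f]$-submodules \emph{stable}.
The ring $A$ is \emph{$F$-injective} when $T$ is injective, and in that case the annihilators in $A$
of stable submodules are the \emph{$H$-special ideals} of R.~Y.~Sharp \cite{Sharp1}.

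Katzman \cite{Katzman1} attached to $A$ an element $\eps\in R$ and studied the set $\I$ of ideals
$I\supseteq J$ with $\eps I\subseteq I^{[p]}$. His main theorem (Theorem 3.5 there for complete
intersections, Theorem 6.2 for Gorenstein rings) concerns $F$-injective $A$. It says that $\I$
corresponds bijectively to the $H$-special ideals, that the parameter test ideal comes from the least
member of $\I$ of positive height in $A$, and that $A$ is $F$-rational exactly when $\I=\{J,R\}$.

The proof in \cite{Katzman1} uses the theory of $F$-finite modules \cite{Lyubeznik}.
Later treatments are shorter. For complete $R$ the correspondence follows from a duality for Artinian modules
with Frobenius action \cite[\S\S3--4]{Katzman2}, or from the classification of Frobenius actions on
injective hulls \cite[Chapter 3]{Blickle}. Versions for $F$-finite rings and for $F$-pure quotients of
excellent regular rings are in \cite{Schwede} and \cite[\S2]{Sharp2}. The latter descends from the completion
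by \cite[Lemma 6.6]{LS}, which depends on work of Radu and on N\'eron--Popescu desingularization.
The existence of a least ideal of positive height is a separate matter, deduced from the
finiteness of the set of special ideals \cite{Sharp1,EH} or from the existence of test elements.

The aim of this paper is a proof which uses none of these results. Its only input in characteristic $p$
is the flatness of Frobenius on regular rings. We start from the formula
$$(Q^{[p]}:\eps)=J+Q^{[p]},$$
valid when $Q/J$ is generated by a system of parameters. This formula is an instance of a known fact about
linkage; our point is that it does both jobs above. Taking the colon with $a^p$ computes the annihilator of $Th$
for every $h\in H$, which gives the correspondence (Theorem \ref{Theorem: stable}). Taking $Q$ to be the maximal ideal at a
regular point of $A$ gives the least ideal (Lemma \ref{Lemma: singular}).

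The main theorem is Theorem \ref{Theorem: main}, and its non-$F$-injective companion
\cite[Theorems 5.3 and 6.3]{Katzman1} is Theorem \ref{Theorem: general}. Two corrections to the statements in
\cite{Katzman1} are needed. First, the main theorem is stated there for all regular local $R$, and in that generality
each of its three assertions is false (Example \ref{Example: Nagata}). We prove it whenever $A$ is excellent, hence
whenever $R$ is complete, $F$-finite or essentially of finite type over a field. The classification of $F$-ideals
survives for all $R$. Second, the companion theorem fails for Artinian rings other than fields.

\section{Preliminaries: a colon formula}

We use the following standard facts; for the last three see \cite[Chapter 3]{BH}.

\begin{enumerate}
\item[(S1)] The Frobenius map of $R$ is flat \cite[Theorem 2.1]{Kunz}. Hence
$(I\cap L)^{[p]}=I^{[p]}\cap L^{[p]}$ and $(I:L)^{[p]}=(I^{[p]}:L^{[p]})$ for all ideals $I,L$ of $R$.
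\item[(S2)] If $M$ is a Cohen--Macaulay $R$-module of dimension $d$, then so is $\Ext^\delta_R(M,R)$, and
$\Ext^i_R(M,R)=0$ for $i\neq\delta$. Also $\Ext^\delta_R(A,R)\cong A$.
\item[(S3)] For any system of parameters $\x=(x_1,\dots,x_d)$ of $A$, the module $H$ is the direct limit of the
modules $A/\x^tA$, where $\x^t=(x_1^t,\dots,x_d^t)$, under injective maps. In these terms
$T[a+\x A]=[a^p+\x^pA]$. Every element of $H$ has the form $[a+\x A]$ for some $a$ and $\x$.
\item[(S4)] $H$ is the injective hull over $A$ of the residue field. Hence $\Ann_R\Ann_H I=I$ for every ideal
$I\supseteq J$. If $R$ is complete, then also $\Ann_H\Ann_R N=N$ for every submodule $N\subseteq H$.
\end{enumerate}

By flatness, the Frobenius functor turns a minimal free resolution of $R/J$ into one of $R/J^{[p]}$.
So $R/J^{[p]}$ is Cohen--Macaulay of dimension $d$ and $\Ext^\delta_R(R/J^{[p]},R)\cong R/J^{[p]}$.

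\begin{defi}
Choose $\eps\in R$ so that the map
$$R/J\cong\Ext^\delta_R(R/J,R)\longrightarrow\Ext^\delta_R(R/J^{[p]},R)\cong R/J^{[p]}$$
induced by the surjection $R/J^{[p]}\to R/J$ is multiplication by $\eps$. Let $\I$ be the set of ideals
$I\supseteq J$ of $R$ with $\eps I\subseteq I^{[p]}$, and let $\I^+=\{I\in\I \mid \height IA>0\}$.
\end{defi}

Modulo $J^{[p]}$ the element $\eps$ is unique up to a unit, so $\I$ is well defined. Since $\Ext$ commutes with
flat base change, the same $\eps$ serves after completion, and after localization at a prime containing $J$.

The next lemma belongs to linkage theory \cite{PS}. The corresponding identity for two nested Gorenstein ideals
occurs in A.~Vraciu's work \cite[\S4]{Vraciu}, and for complete intersections it is the computation
behind Fedder's criterion \cite[Proposition 2.1]{Fedder}.

\begin{lem}\label{Lemma: colon}
Let $x_1,\dots,x_d\in R$ map to a system of parameters of $A$, and put $Q=J+\x R$. Then
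$(Q^{[p]}:\eps)=J+Q^{[p]}$.
\end{lem}

\begin{proof}
By the depth lemma, the first term of $0\to J/J^{[p]}\to R/J^{[p]}\to R/J\to 0$ is zero or Cohen--Macaulay of
dimension $d$. So (S2) gives an exact sequence
\begin{equation}\label{eq: sequence}
0\longrightarrow R/J\xrightarrow{\ \eps\ }R/J^{[p]}\longrightarrow C\longrightarrow 0
\end{equation}
with $C$ zero or Cohen--Macaulay of dimension $d$. In the second case $\x^p$ is a system of parameters for $C$,
hence a $C$-regular sequence. Thus (\ref{eq: sequence}) stays exact modulo $\x^p$, that is,
$R/(J+Q^{[p]})\xrightarrow{\eps}R/Q^{[p]}$ is injective.
\end{proof}

\begin{rmk}
Write $J=\mathbf{u}R$. Our $\eps$ and $\I$ are the $\eps(\mathbf{u})$ and $\I(R,\mathbf{u})$ of \cite{Katzman1}.
The definition there asks that $I$ contain an ideal $K_{\mathbf{u}}$, where $K_{\mathbf{u}}/J$ consists of the elements
which eventually vanish along $R/J\xrightarrow{\eps}R/J^{[p]}\xrightarrow{\eps^p}R/J^{[p^2]}\to\cdots$.
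These maps are injective by (\ref{eq: sequence}) and (S1), so $K_{\mathbf{u}}=J$.
When $\mathbf{u}$ is a regular sequence, comparison of Koszul complexes gives $\eps=(u_1\cdots u_\delta)^{p-1}$.
\end{rmk}

\section{The $A[T;f]$-submodules of the top local cohomology module}

In this section $A$ need be neither excellent nor $F$-injective.

\begin{thm}\label{Theorem: stable}
Let $I\supseteq J$ be an ideal of $R$ and let $N=\Ann_H I$. Then
\begin{equation}\label{eq: ann}
\Ann_R(TN)=(I^{[p]}:\eps).
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] $N$ is stable (that is, $IA$ is an $F$-ideal in the sense of \cite{Smith}) if and only if $I\in\I$.
\item[(b)] If $R$ is complete, $I\mapsto\Ann_H I$ is a bijection from $\I$ onto the set of stable submodules of $H$,
with inverse $N\mapsto \Ann_R N$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $h=[a+\x A]\in H$, lift $a$ and $\x$ to $R$, and put $Q=J+\x R$. Then $\Ann_R h=(Q:a)$, and
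(S3), Lemma \ref{Lemma: colon} and (S1) give in turn
$$\Ann_R Th=\big((J+Q^{[p]}):a^p\big)=(Q^{[p]}:\eps a^p)=\big((\Ann_R h)^{[p]}:\eps\big).$$
The module $N_t=\Ann_H(I+\m^t)$ has finite length and annihilator $I+\m^t$. Intersecting the last formula
over a finite set of generators of $N_t$, we get
$$\Ann_R(TN_t)=\big((I+\m^t)^{[p]}:\eps\big).$$
Now $N=\bigcup_t N_t$, and $\bigcap_t(I+\m^t)^{[p]}=I^{[p]}$ by Krull's intersection theorem. This proves (\ref{eq: ann}).
Part (a) follows because $N$ is stable exactly when $I$ kills $TN$, and (b) follows from (a) and (S4).
\end{proof}

Recall that $a\in(\x A)^*$ means that there is a $c\in A^\circ$ with $ca^q\in\x^qA$ for all large powers $q$ of $p$.

\begin{defi}
Let $\tau$ be the preimage in $R$ of the \emph{parameter test ideal}
$\bigcap_{\x}\big(\x A:_A(\x A)^*\big)$, where $\x$ runs over the systems of parameters of $A$.
\end{defi}

Allowing partial systems of parameters, as in \cite{Smith}, gives the same ideal, because
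$(x_1,\dots,x_i)A=\bigcap_t(x_1,\dots,x_i,x_{i+1}^t,\dots,x_d^t)A$. By definition $A$ is \emph{$F$-rational} when $\tau=R$.
The following is a form of K.~E.~Smith's description of this ideal \cite[Proposition 4.4]{Smith}.

\begin{lem}\label{Lemma: tau}
If $d>0$, then $\tau=\bigcap_N\Ann_R N$, where $N$ runs over the stable submodules of $H$ with $\height\Ann_A N>0$.
\end{lem}

\begin{proof}
By prime avoidance, such an $N$ is killed by some $c\in A^\circ$. If $h=[a+\x A]\in N$, then $cT^eh=0$ for all $e$, so
$a\in(\x A)^*$ by (S3), and $\tau h=0$. Thus $\tau\subseteq\Ann_R N$.

Conversely, let $a\in(\x A)^*$, say $ca^q\in\x^qA$ for all $q\geq q_0$, where $c\in A^\circ$. Then
$cx_1^{q_0}a^q\in\x^qA$ for all powers $q\geq1$ of $p$. So $cx_1^{q_0}\in A^\circ$ kills the stable submodule
$N=\sum_{e\geq0}AT^e[a+\x A]$, and $\Ann_A N\subseteq(\x A:_A a)$. Letting $a$ and $\x$ vary gives the other inclusion.
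\end{proof}

\section{The $F$-injective case}

\emph{In this section $A$ is $F$-injective.}
If $N$ is stable and $c^pN=0$, then $T(cN)=c^pTN=0$, so $cN=0$. Hence annihilators of stable submodules are
radical, as observed in \cite[Lemma 1.9]{Sharp1}. By Theorem \ref{Theorem: stable}(a) and (S4), every member of $\I$ is
such an annihilator and so is radical. In particular $A$ is reduced, since $J\in\I$.

Bounding test ideals from below by the singular locus is a familiar idea (cf.~\cite{FW}).
Here the bound is a second application of the colon formula.

\begin{lem}\label{Lemma: singular}
If $P$ is a minimal prime of an ideal $I\in\I^+$, then $A_P$ is not regular.
\end{lem}

\begin{proof}
Localize at $P$. As $I$ is radical, we now have $I=\m$, so $\eps\m\subseteq\m^{[p]}$, and $\dim A>0$.
If $A$ were regular, Lemma \ref{Lemma: colon} would apply to $Q=\m$ and give
$\m\subseteq(\m^{[p]}:\eps)=J+\m^{[p]}$. Then $\m=J$ by Nakayama's lemma, a contradiction.
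\end{proof}

The next lemma is needed only when $R$ is not complete. It replaces \cite[Lemma 6.6]{LS} in the descent
argument of \cite[\S2]{Sharp2}: our ideals are radical, so prime ideals suffice, and for those there is a direct proof.

\begin{lem}\label{Lemma: descent}
Let $\fP$ be a prime of $\widehat R$, and put $P=\fP\cap R$ and $S=\widehat R_{\fP}$. If $S/PS$ is regular, then
$\fP^{[p]}\cap R=P^{[p]}$.
\end{lem}

\begin{proof}
Since $R_P\to S$ is flat and local with regular closed fibre, a regular system of parameters $y_1,\dots,y_k$ of $R_P$
extends to one of $S$. So the generator $(y_1\cdots y_k)^{p-1}$ of the socle of $R_P/P^{[p]}R_P$ is non-zero in
$S/\fP^{[p]}S$, and the second map in
$$R/P^{[p]}\longrightarrow R_P/P^{[p]}R_P\longrightarrow S/\fP^{[p]}S$$
is injective. So is the first, because $(P^{[p]}:s^p)=(P:s)^{[p]}=P^{[p]}$ for $s\notin P$.
\end{proof}

\begin{thm}\label{Theorem: main}
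Assume that $A$ is $F$-injective and excellent.
\begin{enumerate}
\item[(a)] $I\mapsto IA$ is a bijection from $\I$ onto the set of $H$-special ideals of $A$.
\item[(b)] $\I^+$ has a least element, namely the preimage $\tau$ of the parameter test ideal.
\item[(c)] $A$ is $F$-rational precisely when $\I=\{J,R\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The map is injective, and we saw above that its values are $H$-special. Let $N$ be stable and $I=\Ann_R N$.
We must show that $I\in\I$, which for complete $R$ is Theorem \ref{Theorem: stable}(b).

In general $H$ is also the top local cohomology module of $\widehat A$, with the same $T$ and the same submodules.
So $L=\Ann_{\widehat R}N$ satisfies $\eps L\subseteq L^{[p]}$ and is a finite intersection of primes $\fP_i\supseteq J\widehat R$.
The formal fibres of $A$ are regular, so Lemma \ref{Lemma: descent} applies to each $\fP_i$. As $I=L\cap R$, we get
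$$\eps I\subseteq\bigcap_i\big(\fP_i^{[p]}\cap R\big)=\bigcap_i(\fP_i\cap R)^{[p]}=I^{[p]}.$$

(b) If $d=0$ then $A$ is a field, $\tau=R$ and $\I^+=\{R\}$. Let $d>0$. By Lemma \ref{Lemma: tau} and (a), $\tau$ is the
intersection of the members of $\I^+$. It is also the annihilator of a sum of stable submodules, so $\tau\in\I$ by (a).
It remains to see that $\height\tau A>0$. As $A$ is excellent and reduced, its singular locus is defined by an
ideal $\mathfrak{s}\subseteq A$ of positive height. Each $I\in\I^+$ is radical, so $\mathfrak{s}\subseteq IA$ by
Lemma \ref{Lemma: singular}. Hence $\mathfrak{s}\subseteq\tau A$.

(c) By (b), $A$ is $F$-rational if and only if $\I^+=\{R\}$, and this holds when $\I=\{J,R\}$.
Conversely, suppose $\I^+=\{R\}$, let $I\in\I$ and put $I'=(J:I)$. From
$\eps I'I^{[p]}\subseteq\eps J\subseteq J^{[p]}$ and (S1) we get $\eps I'\subseteq (I')^{[p]}$. So $I+I'\in\I$.
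In a reduced Noetherian ring no minimal prime contains both an ideal and its annihilator. Thus $I+I'\in\I^+$, that is,
$I+I'=R$. Since $R$ is local, either $I=R$, or $I'=R$ and $I=J$.
\end{proof}

\section{An example}

We show that all three parts of Theorem \ref{Theorem: main} can fail for a hypersurface which is not excellent.
The proof in \cite{Katzman1} breaks down at the assertion that special ideals of $\widehat A$ are extended from $A$.

\begin{ex}\label{Example: Nagata}
Let $\mathbb{K}$ be a field of odd characteristic $p$, let $g\in x\mathbb{K}[\![x]\!]$ be transcendental over $\mathbb{K}(x)$, and put $s=y+g$.
Nagata \cite[Appendix, Example 7]{Nagata} constructed a regular local ring $D\supseteq\mathbb{K}[x,y,s^2]$, with maximal ideal $(x,y)D$ and
completion $\mathbb{K}[\![x,y]\!]$, such that $A=D[z]/(z^2-s^2)$ is a normal local domain.
Write $A=R/J$ with $R=D[z]_{(x,y,z)}$ and $J=(z^2-s^2)R$. With $v=z-s$ and $w=z+s$ we have
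$$\widehat R=\mathbb{K}[\![x,v,w]\!],\qquad \eps=(vw)^{p-1},\qquad \eps x\notin\m^{[p]}.$$
In particular $\eps\notin\m^{[p]}$, so by (\ref{eq: ann}) the submodule $\ker T$ does not contain the socle of $H$.
Hence $\ker T=0$ and $A$ is $F$-injective.

As $A$ is a normal domain of dimension two, Lemma \ref{Lemma: singular} leaves $\m$ as the only possible member of $\I$
besides $J$ and $R$. But $\eps x\notin\m^{[p]}$, so $\I=\{J,R\}$.

On the other hand $\eps\cdot(v,w)\widehat R\subseteq(v^p,w^p)\widehat R$, so $N=\Ann_H(v,w)$ is a non-zero stable submodule by
Theorem \ref{Theorem: stable}(a) for $\widehat R$. It is killed by $z=(v+w)/2$, a non-zero element of $A$.
Thus $\Ann_A N$ is an $H$-special ideal other than $0$ and $A$, and (a) fails.
By Lemma \ref{Lemma: tau}, $\tau\subseteq\Ann_R N\neq R$, so (b) and (c) fail too.
\end{ex}

\section{The non-$F$-injective case}

\begin{thm}\label{Theorem: general}
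If $R$ is complete and $d>0$, then $\tau=\bigcap_{I\in\I^+}I$.
\end{thm}

\begin{proof}
By Theorem \ref{Theorem: stable}(b), the ideals $\Ann_R N$ in Lemma \ref{Lemma: tau} are exactly the members of $\I^+$.
\end{proof}

\begin{rmk}
Here $A$ need not be reduced. If $d=0$, then $\I^+=\{R\}$, while $0^*=\m A$ and so $\tau A$ is the socle of $A$.
In dimension zero the formula therefore holds exactly when $A$ is a field.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Blickle} M.~Blickle, \emph{The intersection homology $D$-module in finite characteristic}, Ph.D. thesis, University of Michigan, 2001.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EH} F.~Enescu and M.~Hochster, \emph{The Frobenius structure of local cohomology}, Algebra Number Theory \textbf{2} (2008), 721--754.

\bibitem{Fedder} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

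\bibitem{FW} R.~Fedder and K.-i.~Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, in: Commutative algebra (Berkeley, 1987), Springer, 1989, 227--245.

\bibitem{Katzman1} M.~Katzman, \emph{$F$-stable submodules of top local cohomology modules of Gorenstein rings}, arXiv:math/0602550.

\bibitem{Katzman2} M.~Katzman, \emph{Parameter test ideals of Cohen Macaulay rings}, Compos. Math. \textbf{144} (2008), 933--948.

\bibitem{Kunz} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{Lyubeznik} G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem{LS} G.~Lyubeznik and K.~E.~Smith, \emph{On the commutation of the test ideal with localization and completion}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3149--3180.

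\bibitem{Nagata} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{Schwede} K.~Schwede, \emph{Centers of $F$-purity}, Math. Z. \textbf{265} (2010), 687--714.

\bibitem{Sharp1} R.~Y.~Sharp, \emph{Graded annihilators of modules over the Frobenius skew polynomial ring, and tight closure}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4237--4258.

\bibitem{Sharp2} R.~Y.~Sharp, \emph{Graded annihilators and uniformly $F$-compatible ideals}, arXiv:1409.2319.

\bibitem{Smith} K.~E.~Smith, \emph{Test ideals in local rings}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3453--3472.

\bibitem{Vraciu} A.~Vraciu, \emph{Tight closure and linkage classes in Gorenstein rings}, arXiv:math/0209373.

\end{thebibliography}

\end{document}
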